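\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\SL{{\rm SL}}
\def\eps{\varepsilon}
\def\eop{\nopagebreak\hspace*{\fill}\rule{2mm}{2mm}}

\title{\bf A short proof of the K-property\\ of quantized Arnold cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Neshveyev's theorem on the entropic K-property of
automorphisms of twisted group algebras, which covers a family of quantized
Arnold cat maps. The required decomposition is obtained by repeating one
measurement. Its marginals are estimated by a telescoping sum, and its
independence by a single absolute value on a field. For factors the same
construction works without locality or arithmetic.
\end{abstract}

\bigskip

\section{Introduction}
Entropic K-systems, defined by Narnhofer and Thirring \cite{NT}, are the
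quantum counterpart of transformations with completely positive entropy.
Many examples come from a criterion of Golodets and Neshveyev \cite{GN};
see \cite{NS} for the general theory. The K-property of certain quantized
cat maps was stated by Narnhofer \cite{Nar}. Neshveyev \cite{N} proved it
and extended it to twisted algebras of arbitrary abelian groups. He
transports a tensor product decomposition from a matrix algebra by
Voiculescu's completely positive maps \cite{V} and computes its marginals
from the bicharacter. The transport rests on an independence lemma, which he
treats by Jordan decomposition for finitely generated groups and by an
induction in general.

We keep from \cite{N} the plan of working with trigonometric polynomials and
the statement of the lemma, and we replace both of the main arguments. Our
decomposition is a repeated measurement, a device familiar from
\cite{DL,AF}. It needs no auxiliary matrix algebras and no formulas for the
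cocycle, and it is controlled by one inequality. The lemma is proved for all
groups at once, by mapping a given relation into a field. This also closes a
gap in \cite{N} concerning eigenvalues of modulus one. Section~2 contains
the entire proof. Section~3, which is not needed for it, shows that the
construction applies to every automorphism of a finite factor with summable
commutators.

\bigskip

\section{The K-property of quantized cat maps}
Fix a bicharacter $\omega\colon G\times G\to\T$ of a discrete abelian group
$G$. The algebra $C^*(G,\omega)$ has unitary generators $u_g$, $g\in G$, and
a tracial state $\tau$, with
$$
u_gu_h=\omega(g,h)u_{g+h},\qquad \tau(u_g)=0\ \ (g\ne0).
$$
Put $M=\pi_\tau(C^*(G,\omega))''$. The $u_g$ form an orthonormal basis of
$L^2(M,\tau)$. A finite linear combination of the $u_g$ with $g\in X$ will
be called a {\it polynomial supported in $X$}. If an automorphism $T$ of $G$
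preserves $\omega$, then $u_g\mapsto u_{Tg}$ extends to a $\tau$-preserving
automorphism $\alpha_T$ of $M$. We call $T$ {\it aperiodic} if $T^mg\ne g$
for all $g\ne0$ and $m\ge1$.

Quantized cat maps correspond to $G=\Z^2$ and
$\omega_\theta(g,h)=e^{i\pi\theta\sigma(g,h)}$, where
$\sigma(g,h)=g_1h_2-g_2h_1$. The algebra is then the non-commutative torus
$A_\theta$. The results to be proved are those of \cite{Nar,N}.

\medskip\noindent
{\bf Theorem 1.} {\it If $T\in\SL_2(\Z)$ has an eigenvalue $\lambda$ with
 $|\lambda|>1$, and $\theta\in[0,1)$ belongs to $2\Z\lambda^2+2\Z$, then
 $(\pi_\tau(A_\theta)'',\tau,\alpha_T)$ has the entropic K-property.}

\medskip\noindent
{\bf Theorem 2.} {\it The system $(M,\tau,\alpha_T)$ has the entropic
 K-property for every aperiodic $\omega$-preserving automorphism $T$ of $G$
 such that
 $$
 \sum_{m\in\Z}|1-\omega(g,T^mh)|<\infty\quad\mbox{for all }g,h\in G.
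 $$}

Theorem 1 is a special case of Theorem 2. Indeed, $T$ preserves $\sigma$,
and it is aperiodic because its eigenvalues $\lambda^{\pm1}$ are not roots
of unity. The integers $s_m=\sigma(g,T^mh)$ have the form
$a\lambda^m+b\lambda^{-m}$, so
$$
\lambda^2s_m-s_{m+2}=O(|\lambda|^{-m}),\qquad
\lambda^2s_m-s_{m-2}=O(|\lambda|^{m}).
$$
Thus $\theta s_m$ is within $O(|\lambda|^{-|m|})$ of $2\Z$, which gives
Narnhofer's estimate $|1-\omega_\theta(g,T^mh)|=O(|\lambda|^{-|m|})$.

\medskip
We turn to Theorem 2, writing $\alpha=\alpha_T$, and first recall what has
to be shown. Let $\gamma$ be a unital completely positive map from a
finite-dimensional C$^*$-algebra into $M$. A {\it partition} is a finite
family $b=\{b_i\}_i$ of positive elements of $M$ with sum $1$. Put
$$
H(b)=-\sum_i\tau(b_i)\log\tau(b_i),\qquad
S_\gamma(b)=\sum_iS\bigl(\tau(\gamma(\cdot)),\tau(\gamma(\cdot)b_i)\bigr),
$$
where $S(\phi,\psi)={\rm Tr}\,\rho_\psi(\log\rho_\psi-\log\rho_\phi)$ is the
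relative entropy. In finite dimensions $S(\phi,\cdot)$ is continuous on
$\{0\le\psi\le\phi\}$. So for a fixed index set both quantities are
$\|\cdot\|_2$-continuous in $b$. The entropy
$H_{n,k}=H_\tau(\gamma,\alpha^n\circ\gamma,\ldots,
\alpha^{n(k-1)}\circ\gamma)$ of \cite{CNT} is
\begin{equation} \label{def}
H_{n,k}=\sup_B\Bigl(H(B)+\sum^{k-1}_{l=0}
  S_\gamma\bigl(\alpha^{-nl}(B^{(l)})\bigr)\Bigr).
\end{equation}
Here $B=\{B_{i_0\ldots i_{k-1}}\}$ runs over the partitions with $k$
indices, and the marginal $B^{(l)}$ is obtained by summing over all indices
except $i_l$. In particular, $H_\tau(\gamma)=\sup_b(H(b)+S_\gamma(b))$. The
K-property \cite{NT} means that $\lim_n\lim_kH_{n,k}/k=H_\tau(\gamma)$ for
every $\gamma$.

Since $H(B)\le\sum_lH(B^{(l)})$, we always have
$H_{n,k}\le kH_\tau(\gamma)$. By (\ref{def}) and continuity, it is therefore
enough to find, for each $b$ in a $\|\cdot\|_2$-dense set of partitions,
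partitions $B=B(n,k)$ such that
\begin{equation} \label{goal}
\frac1kH(B)\to H(b)\quad\mbox{and}\quad
\|B^{(l)}_i-\alpha^{nl}(b_i)\|\to0
\end{equation}
as $n\to\infty$, uniformly in $k$ and $l$.

The dense set is supplied by Fej\'er summation, which is also the idea behind
the maps of \cite{V}. For $a\in M$ and a finite non-empty $X\subset G$, put
$$
F_X(a)=\frac1{|X|}\sum_{x,y\in X}\tau(u_xau_y^*)\,u_x^*u_y
      =\sum_{g\in G}\frac{|X\cap(X+g)|}{|X|}\,\tau(au_g^*)\,u_g.
$$
The two sums agree because $u_x^*u_y$ is $u_{y-x}$ times a scalar of modulus
one. The second shows that $F_X(1)=1$ and that $\|F_X(a)-a\|_2\to0$ along a
F{\o}lner net of $G$. If $a\ge0$, the matrix $(\tau(u_xau_y^*))_{x,y}$ is
positive semidefinite, so it is a sum of matrices $(\bar\xi_x\xi_y)_{x,y}$.
Each of these contributes $c^*c$ to the first sum, where
$c=|X|^{-1/2}\sum_y\xi_yu_y$. Applying $F_X$ to the members of an arbitrary
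partition, we see that it suffices to treat partitions of the form
$$
b_i=\sum_{j\in J_i}c_j^*c_j,
$$
where the $J_i$ are disjoint finite sets and the $c_j$ are polynomials
supported in a finite set~$X$.

Aperiodicity enters through the next lemma. Its statement is from \cite{N},
and for $\Z^2$ from~\cite{Nar}.\footnote{The argument in \cite{N} assumes
that an aperiodic integer matrix has no eigenvalue of modulus one. This
holds in $\SL_2(\Z)$, but fails for the companion matrix of the Salem
polynomial $t^4-t^3-t^2-t+1$.} The tools in our proof are standard: modules
over polynomial rings, as in \cite{S}, and the choice of an expanding
absolute value, as in \cite{Ti}.

\medskip\noindent
{\bf Lemma.} {\it For every finite $Y\subset G$ and all sufficiently large
 $n$, a relation
 \begin{equation} \label{rel}
 y_0+T^ny_1+\ldots+T^{nk}y_k=0\qquad(k\ge0,\ y_l\in Y)
 \end{equation}
 is possible only when all the $y_l$ are zero.}

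\medskip\noindent{\it Proof.}
There are finitely many possibilities for the set $E=\{y_0,\ldots,y_k\}$.
So we fix $E\ne\{0\}$ and bound $n$ in terms of $E$.

Let $\Z[t]$ act on $G$ with $t$ acting as $T$. Let $R$ be the ring obtained
from $\Z[t]$ by inverting $t$ and all $t^m-1$, $m\ge1$. These polynomials
act injectively on $G$, so $G$ embeds in its localization
$R\otimes_{\Z[t]}G$. The submodule $RE$ is non-zero and finitely generated,
and hence has a simple quotient. That is, there is an $R$-linear surjection
$f$ of $RE$ onto a field $K=R/{\mathfrak m}$. The image $\zeta$ of $t$
generates $K$ as a field. It is neither zero nor a root of unity, because
$t$ and $t^m-1$ are units of $R$.

There is an absolute value on $K$ with $|\zeta|>1$. If $\zeta$ is
transcendental over the prime field, take $|r(\zeta)|=2^{\deg r}$ for
rational functions $r$. Otherwise $K$, being infinite, is a number field. If
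$\zeta$ is not an algebraic integer, some ${\mathfrak p}$-adic absolute
value will do. If it is one, use Kronecker's theorem: a non-zero algebraic
integer that is not a root of unity has a complex conjugate of modulus
greater than one.

Now (\ref{rel}) gives $\sum_l\zeta^{nl}f(y_l)=0$, and not all the $f(y_l)$
vanish, since $E$ generates $RE$. Let $\mu$ and $\nu$ be the least and the
greatest non-zero values of $|f|$ on $E$. Comparing the last non-zero term
with the preceding ones, we get
$$
\mu\le\nu\sum_{j\ge1}|\zeta|^{-nj}=\frac{\nu}{|\zeta|^n-1},
$$
and this bounds $n$.\eop

\medskip
For given $n$ and $k$, define positive maps $\Phi_i$ on $M$ and positive
elements $B_{i_0\ldots i_{k-1}}$ by
\begin{equation} \label{B}
\Phi_i(x)=\sum_{j\in J_i}c_j^*\alpha^n(x)c_j,\qquad
B_{i_0\ldots i_{k-1}}=\Phi_{i_0}\Phi_{i_1}\cdots\Phi_{i_{k-1}}(1).
\end{equation}
The map $\Phi=\sum_i\Phi_i$ is positive and unital, hence a contraction. It
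follows that $B$ is a partition, with marginals $B^{(l)}_i=\Phi^l(b_i)$. We
verify the two conditions in (\ref{goal}).

Take $n$ as large as the Lemma requires for $Y=X-X$. If
$x=B_{i_1\ldots i_{k-1}}$, then by induction $\alpha^n(x)$ is supported in
$T^nY+\ldots+T^{n(k-1)}Y$. This set meets $Y=-Y$ only in $0$, and $c_jc_j^*$
is supported in $Y$. Therefore
$$
\tau(\Phi_i(x))=\sum_{j\in J_i}\tau(c_jc_j^*\alpha^n(x))
 =\sum_{j\in J_i}\tau(c_jc_j^*)\tau(x)=\tau(b_i)\tau(x).
$$
So $\tau(B_{i_0\ldots i_{k-1}})=\prod_l\tau(b_{i_l})$, and $H(B)=kH(b)$.

For the marginals, use the identities
$$
\Phi^l-\alpha^{nl}=\sum^l_{r=1}\Phi^{l-r}(\Phi-\alpha^n)\alpha^{n(r-1)},
\qquad (\Phi-\alpha^n)(x)=\sum_jc_j^*[\alpha^n(x),c_j].
$$
As $\|\Phi\|\le1$ and $\|c_j\|\le1$, they give
\begin{equation} \label{marg}
\|B^{(l)}_i-\alpha^{nl}(b_i)\|\le\sum_{m\ge n}\sum_j\|[\alpha^m(b_i),c_j]\|.
\end{equation}
The right side does not depend on $k$ or $l$. It is the tail of a convergent
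series, because $b_i$ and $c_j$ are polynomials and
$$
\|[\alpha^m(u_h),u_g]\|\le|1-\omega(h,T^{-m}g)|+|1-\omega(g,T^mh)|.
$$
This proves (\ref{goal}), and with it Theorem 2.\eop

\bigskip

\section{Classical and factor cases}
For $\omega\equiv1$ the elements (\ref{B}) are the ordinary products
$b_{i_0}\alpha^n(b_{i_1})\cdots\alpha^{n(k-1)}(b_{i_{k-1}})$. As observed
in \cite{N}, Theorem 2 then becomes Rohlin's theorem \cite{R} on ergodic
automorphisms of compact abelian groups, which we have not used.

At the other extreme $M$ is a factor. This is so in Theorem 1 whenever
$\theta\ne0$, since $\lambda^2$, and hence $\theta$, is irrational. Here one
can dispense with both the Fej\'er means and the Lemma. The familiar fact
that central sequences in a factor cluster weakly at scalars takes their
place.

\medskip\noindent
{\bf Theorem 3.} {\it Let $\alpha$ be an automorphism of a finite factor $M$
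 with tracial state $\tau$. If $\sum_{m\ge1}\|[\alpha^m(a),a']\|<\infty$ for
 all $a,a'$ in a weakly dense unital $*$-subalgebra $\cP$, then
 $(M,\tau,\alpha)$ has the entropic K-property.}

\medskip\noindent{\it Proof.}
Let $\{a_i\}_{i=1}^d$ be a partition. By Kaplansky's density theorem, the
column $(a_i^{1/2})_i$ is a strong limit of columns $(v_i)_i$ over $\cP$ of
norm less than $1$. The partitions
$b_i=v_i^*v_i+d^{-1}(1-\sum_jv_j^*v_j)$ then converge to $\{a_i\}_i$. So it
suffices to prove (\ref{goal}) when $b_i\in\cP$ and $b_i\ge\delta>0$.

Define $B$ by (\ref{B}) with $J_i=\{i\}$ and $c_i=b_i^{1/2}$. The binomial
series in $1-b_i$ gives $\|[c_i,x]\|\le\frac12\delta^{-1/2}\|[b_i,x]\|$ for
all $x\in M$. Hence the series in (\ref{marg}) still converges, and only the
first condition in (\ref{goal}) remains.

For a word $w$ in the indices, put $p(w)=\tau(B_w)>0$. Then
$p(iw)=\tau(b_i\alpha^n(B_w))$, so that $\sum_ip(iw)=p(w)$ and
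$\sum_{|w|=k}p(iw)=p(i)$. Let $Z_k$ be the set of sums $\sum_{|w|=k}\pm B_w$,
with $Z_0=\{\pm1\}$. It lies in the unit ball, and for $k\ge1$ each
$x\in Z_k$ has the form $\sum_ic_i\alpha^n(x_i)c_i$ with $x_i\in Z_{k-1}$.
The column $(c_i)_i$ is an isometry, so the Leibniz rule gives, for
$a\in\cP$,
$$
\|[\alpha^m(x),a]\|\le2\sum_i\|[\alpha^m(c_i),a]\|
   +\max_i\|[\alpha^{m+n}(x_i),a]\|.
$$
Iterating, we obtain
$\|[\alpha^n(x),a]\|\le2\sum_{m\ge n}\sum_i\|[\alpha^m(c_i),a]\|$, which
tends to zero as $n\to\infty$. Thus, however $k$ and $x\in Z_k$ are chosen
for each $n$, the weak cluster points of $\alpha^n(x)$ are central, hence
scalar. Consequently $\tau((b_i-p(i))\alpha^n(x))\to0$ uniformly in $k$ and
$x$. Choosing the signs for each $i$, we get
$$
\eps_n=\sup_k\sum_i\sum_{|w|=k}|p(iw)-p(i)p(w)|\to0.
$$
Write $h_k=H(B(n,k))$ and $r_{iw}=p(iw)/(p(i)p(w))\le\delta^{-1}$. Since
$\log r\le r-1$,
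$$
h_1+h_k-h_{k+1}=\sum_{i,w}p(iw)\log r_{iw}
 \le\sum_{i,w}r_{iw}\bigl(p(iw)-p(i)p(w)\bigr)\le\eps_n/\delta.
$$
Summation gives $H(b)-\eps_n/\delta\le h_k/k\le H(b)$ for all $k$.\eop

\bigskip

\end{document}
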